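\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\re}{Re}

\title{\bf Small-time local null controllability of a Navier--Stokes fluid\\ coupled with an undamped elastic plate}
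\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the null controllability of a viscous incompressible fluid, in dimension two or three, whose upper boundary is a periodic elastic plate.
The plate has no structural damping, so this free-boundary problem is not parabolic.
We show that small initial states can be driven to rest, free boundary included, in any positive time.
A body force acting in an arbitrarily small open set suffices if this set meets the plate.
If it does not, one adds a force on an arbitrarily small piece of the plate.
The shape of the bottom is arbitrary.
We first transport the problem to a fixed domain and linearize it.
Next, we prove a Carleman inequality in which the coupling with the plate only appears where the weight is almost minimal.
It gives control of the whole state except for one band of bending waves, which we observe by a lattice point argument.
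The nonlinear result then follows by iteration in time.
\end{abstract}

\noindent{\bf Keywords:} Free-boundary problems, fluid--structure interaction, undamped plates, null controllability, Carleman inequalities.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35R35, 74F10, 76D55, 93B05, 93C20

\tableofcontents

\section{Introduction}

Viscous flows bounded by thin elastic walls occur in blood vessels, in flexible channels and under floating ice.
A standard model couples the Navier--Stokes equations with a plate equation.
The fluid loads the plate, and the displacement of the plate determines the fluid domain.
The analysis is much easier if a structural damping term is added to the plate equation, since the whole system is then parabolic.
Here we control the model without that term.

Let us describe the setting.
Let $d\in\{2,3\}$ and $\T=\R/2\pi\Z$, and write $x=(x',y)\in\T^{d-1}\times\R$.
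At rest, the fluid fills a bounded connected open set $\Omega\subset\T^{d-1}\times(-\infty,0)$ of class $C^\infty$.
One component of $\partial\Omega$ is the plate $\Gamma=\T^{d-1}\times\{0\}$, which we identify with $\T^{d-1}$.
The remaining part $\Gamma_0=\partial\Omega\setminus\Gamma$ is rigid. It consists of a bottom and, possibly, some obstacles.
Fix $h\in(0,1)$ with $\T^{d-1}\times[-h,0)\subset\Omega$, and put $S=\T^{d-1}\times(-h,0)$.
For a vertical displacement $\eta>-h$ of the plate, the fluid domain is
\[
\Omega_\eta:=(\Omega\setminus S)\cup\{(x',y):\ -h<y<\eta(x')\}.
\]
Given $\alpha>0$ and $\beta\ge0$, let $\cK=\alpha\Delta_{x'}^2-\beta\Delta_{x'}$. The controlled system is
\begin{equation}\label{fsi}
\left\{
\begin{array}{ll}
v_t+(v\cdot\nabla)v-\Delta v+\nabla\pi=f1_\omega,\quad \dv v=0&\text{in }\Omega_{\eta(t)},\\[2pt]
v=0&\text{on }\Gamma_0,\\[2pt]
v|_{y=\eta}=\eta_te_d&\text{on }\Gamma,\\[2pt]
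\eta_{tt}+\cK\eta=-e_d\cdot\big(\nabla v+\nabla v^{\top}-\pi I\big)\big|_{y=\eta}\,(-\nabla_{x'}\eta,1)+g1_J&\text{on }\Gamma,\\[2pt]
(v,\eta,\eta_t)|_{t=0}=(v^0,\eta^0,\zeta^0),&
\end{array}\right.
\end{equation}
for $t\in(0,T)$. The velocity $v$, the pressure $\pi$ and the displacement $\eta$ form the state, and $f$ and $g$ are the controls.
The set $\omega\subset\T^{d-1}\times\R$ is open. The set $J\subset\Gamma$ is relatively open and may be empty.

We call the data \emph{admissible} if $\eta^0\in H^3(\Gamma)$, $\eta^0>-h$, $\zeta^0\in H^1(\Gamma)$, $v^0\in H^1(\Omega_{\eta^0})^d$ and
\[
\int_\Gamma\eta^0=0,\qquad \dv v^0=0,\qquad v^0|_{\Gamma_0}=0,\qquad v^0|_{y=\eta^0}=\zeta^0e_d .
\]
The first condition is necessary for reaching $\eta=0$, because the volume is conserved.
Strong solutions are defined in Section~\ref{sec:fixed}. We will prove the following:

\begin{theorem}\label{main}
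Assume that
\begin{equation}\label{geom}
\omega\cap\Omega\ne\emptyset\qquad\text{and}\qquad(\omega\cap\Gamma)\cup J\neq\emptyset .
\end{equation}
Then there are $C,\gamma>0$ such that, for every $T\in(0,1]$ and all admissible data with
\[
\epsilon_0:=\|v^0\|_{H^1(\Omega_{\eta^0})}+\|\eta^0\|_{H^3(\Gamma)}+\|\zeta^0\|_{H^1(\Gamma)}\le e^{-C/T^\gamma},
\]
one can find controls $f\in L^2(\omega\times(0,T))^d$ and $g\in L^2(0,T;H^1(\Gamma))$, with $g$ supported in $J$, and a strong solution of \eqref{fsi} satisfying
\[
\eta(\cdot,T)=\eta_t(\cdot,T)=0\ \text{ on }\Gamma,\qquad v(\cdot,T)=0\ \text{ in }\Omega .
\]
The norms of the controls are at most $e^{C/T^\gamma}\epsilon_0$.
\end{theorem}

\begin{remark}
Two situations are covered.
If $\omega$ is an arbitrarily small ball centered at a point of the plate, one can take $J=\emptyset$, and the only control is a force in the fluid.
If $\omega$ is anywhere in the fluid, any nonempty $J$ will do.
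Times $T>1$ are obtained by extending everything by zero.
\end{remark}

\begin{remark}
For the linearized system, neither condition in \eqref{geom} can simply be removed; see Remark~\ref{rem:sharp}.
The theorem is local and its target is the rest state. The proof uses that the plate is periodic and flat at rest. We have not tried to optimize $\gamma$.
\end{remark}

We now review the related literature.
Weak solutions of the undamped model were constructed in \cite{Gra08}.
For strong solutions in dimension two, see \cite{BaT19,SS23,Liu26}.
It is shown in \cite{BaT19} that the linearized semigroup is of Gevrey class, whereas it is analytic in the damped case \cite{Ray10}.

Local null controllability is known for a rigid body in a viscous fluid \cite{IT07,BG13}, and for the Stefan problem with surface tension in a periodic strip \cite{GM22}.
For a fluid with a damped beam, feedback stabilization was obtained in \cite{Ray10}.
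Carleman inequalities for the damped beam, alone or coupled with a heat equation, are given in \cite{Mit19,BDZ25}.
As a first step towards structures governed by a plate or a wave equation, Buffe and Takahashi \cite{BuT21} treated the Stokes system with a heat equation on the boundary.
The result closest to ours is their later work \cite{BuT23}.
It gives local null controllability of the two-dimensional system with a \emph{damped} beam, with controls on small parts of the fluid and of the beam.
Still with damping, they reduced the controls to one scalar force in the fluid in \cite{BuT}.

Theorem~\ref{main} goes beyond these works in the following respects.
\begin{itemize}
\item There is no damping. To our knowledge, this is the first null controllability result for the nonlinear system with a purely elastic plate, even for $d=2$.
The parabolic methods break down for a precise reason.
A bending wave of frequency $k$ has size $e^{-ck}$ at a fixed depth, and it only decays like $e^{-ckt}$ in time.
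In short times, dissipation no longer compensates for the cost of observation.
\item We allow $d=3$ and an arbitrary rigid boundary, so the system does not split into independent Fourier modes.
\item No geometric control condition is imposed. For $d=3$, there may be rays of the plate that never meet the control region.
\end{itemize}

Our starting point is an idea of B\'arcena-Petisco, Fern\'andez-Cara and Souza \cite{BFS22}.
In their study of the one-dimensional Stefan problem, the interface produces a boundary condition that is nonlocal in space and time.
They exploit the fact that it sits where the Carleman weight is smallest, so that it can be bounded by integrals over the whole domain.
We treat the entire plate equation as such a boundary condition.
It never enters the Carleman computation, which only leaves an error in a thin layer along $\partial\Omega$.
There the weight is almost minimal, and the energy of the coupled system is enough to bound the error.
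For a Carleman parameter $\tau$, this reduces the problem to the bending waves with frequencies between $\tau^{1-4\varepsilon}$ and $\tau^{1+2\varepsilon}$, where $\varepsilon$ is small.
We isolate these waves one at a time, using the sparseness of lattice points near a circle.
This last step is inspired by the work of Kahane, Haraux and Jaffard \cite{Kah62,Har89,Jaf90} on lacunary series and rectangular plates.

Section~\ref{sec:prelim} contains the reformulation in a fixed domain and the linear tools.
In Section~\ref{sec:control} we prove an observability inequality and deduce Theorem~\ref{main}.
Three proofs are postponed to Appendices~\ref{app:A}, \ref{app:B} and~\ref{app:C}.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants that depend only on $\Omega$, $\alpha$, $\beta$, the control sets and the fixed cut-off functions.
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.
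The space of mean-free elements of $H^s(\Gamma)$ is $\cH^s$, with norm $|\cdot|_s$.

Functions on $\Gamma$ or on $S$ are expanded in the basis $e^{in\cdot x'}$, $n\in\Z^{d-1}$. The coefficients are denoted by $\eta_n$, $u_n(y)$, and so on, and $\|u_n\|$ is the norm in $L^2(-h,0)$.
We always write
\[
k=|n|,\qquad \kappa=\alpha k^4+\beta k^2,\qquad L=\partial_y^2-k^2 .
\]

\subsection{Reformulation in a fixed domain}\label{sec:fixed}

Fix a smooth function $\chi:[-h,0]\to[0,1]$ that equals $1$ on $[-h/2,0]$ and vanishes near $-h$.
For $k\ge1$ put $\phi^k(y)=\chi(y)(1-ky)e^{ky}$.
Then $\phi^k(0)=1$, $\partial_y\phi^k(0)=0$ and $\|\partial_y^j\phi^k\|\le C_jk^{j-1/2}$.
For mean-free $\zeta$, the field
\[
\cE\zeta:=\sum_{n\ne0}\zeta_ne^{in\cdot x'}\big(ink^{-2}\partial_y\phi^k,\ \phi^k\big),
\]
extended by zero outside $S$, is divergence free and equals $\zeta e_d$ on $\Gamma$. It satisfies
\begin{equation}\label{lift}
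\|\cE\zeta\|_{H^s(\Omega)}\le C_s|\zeta|_{s-1/2}\qquad(s\ge0).
\end{equation}

Let $b=\cE\eta\cdot e_d$ and $X(x,t)=x+b(x,t)e_d$.
There is $r_0\in(0,1)$ such that $|\eta|_3\le r_0$ implies $|\nabla b|\le1/2$.
In that case $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\Omega$ onto $\Omega_{\eta(t)}$.
We define $u$ and $p$ by the Piola transformation
\[
v\circ X=\mathsf Bu,\qquad \mathsf B=\frac{\nabla X}{\det\nabla X},\qquad p=\pi\circ X .
\]
It preserves the divergence constraint. Since $\mathsf Be_d=e_d$, it also preserves the boundary conditions.
Thus \eqref{fsi} takes the form
\begin{equation}\label{lin}
\left\{
\begin{array}{ll}
u_t-\Delta u+\nabla p=F,\quad\dv u=0&\text{in }\Omega\times(0,T),\\[2pt]
u=0&\text{on }\Gamma_0\times(0,T),\\[2pt]
u=\zeta e_d,\quad\eta_t=\zeta,\quad\zeta_t+\cK\eta=p+G&\text{on }\Gamma\times(0,T),\\[2pt]
(u,\eta,\zeta)|_{t=0}=U^0,&
\end{array}\right.
\end{equation}
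where $(F,G)$ is the sum of the transported controls and of a nonlinear term $\cQ=(\cQ_1,\cQ_2)$.
With $D_i=\sum_j((\nabla X)^{-1})_{ji}\partial_j$, $\nu=(-\nabla_{x'}b,1)$ and summation over $i$,
\begin{align*}
\cQ_1&=u_t-\Delta u+\nabla p-\big[(\partial_t-b_tD_d+(\mathsf Bu)_iD_i-D_iD_i)(\mathsf Bu)+Dp\big],\\
\cQ_2&=\big[2\partial_yu_d-\big(D_i(\mathsf Bu)_d+D_d(\mathsf Bu)_i\big)\nu_i\big]\big|_\Gamma .
\end{align*}
Here we used that $\partial_yu_d=0$ on $\Gamma$, which follows from $\dv u=0$ and $u|_\Gamma=\zeta e_d$.

The initial states $U^0$ will belong to
\[
V=\{(u,\eta,\zeta)\in H^1(\Omega)^d\times\cH^3\times\cH^1:\ \dv u=0,\ u|_{\Gamma_0}=0,\ u|_\Gamma=\zeta e_d\},
\]
and the sources to $\cY_T=L^2(0,T;L^2(\Omega)^d\times H^{1/2}(\Gamma))$.
Let $\cX_T$ be the space of triples $Z=(u,p,\eta)$ such that $U:=(u,\eta,\eta_t)\in C([0,T];V)$ and
\[
(u,u_t,p,\eta,\eta_t,\eta_{tt})\in L^2\big(0,T;H^2(\Omega)^d\times L^2(\Omega)^d\times H^1(\Omega)\times\cH^{7/2}\times\cH^{3/2}\times\cH^{-1/2}\big).
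\]
Its norm is the sum of these two norms.
A \emph{strong solution} of \eqref{fsi} is a solution with $\sup_t|\eta|_3\le r_0$ whose transform belongs to $\cX_T$.

\begin{lemma}\label{lem:Q}
One has $\cQ(0)=0$. If $T\le1$ and $\|Z\|_{\cX_T},\|Z'\|_{\cX_T}\le r_0$, then
\[
\|\cQ(Z)-\cQ(Z')\|_{\cY_T}\le C\big(\|Z\|_{\cX_T}+\|Z'\|_{\cX_T}\big)\|Z-Z'\|_{\cX_T}.
\]
\end{lemma}

\begin{proof}
Let $a$ and $a'$ stand for any components of $\nabla^2b$, $b_t$ or $u$.
Each term of $\cQ_1$ is a smooth function of $\nabla b$ multiplied by one of the products
\begin{equation}\label{products}
\nabla b\,u_t,\quad\nabla b\,\nabla^2u,\quad\nabla b\,\nabla p,\quad\nabla^3b\,u,\quad\nabla b_t\,u,\quad a\,\nabla u,\quad a\,a'u .
\end{equation}
By \eqref{lift}, $b\in L^\infty(0,T;H^{7/2})$ and $b_t\in L^\infty(0,T;H^{3/2})$.
Since $d\le3$, the norm of $Z$ therefore controls $\nabla b$ in $L^\infty_tL^\infty_x$, $a$ in $L^\infty_tL^6_x$, $\nabla^3b$ and $\nabla b_t$ in $L^\infty_tL^3_x$, and $\nabla u$ in $L^2_tL^3_x$.
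So each product in \eqref{products} is a bounded bilinear or trilinear map with values in $L^2(\Omega\times(0,T))$, uniformly in $T\le1$.

The term $\cQ_2$ is the trace of a sum of smooth functions of $\nabla b$ multiplied by $\nabla b\,\nabla u$ or $\nabla^2b\,u$.
The gradients of these expressions are again of the form above, and the trace theorem concludes the proof.
\end{proof}

We now fix an open set $\cO\subset\Omega$, a function $\theta\in C^\infty(\Gamma)$ equal to $1$ on some ball, and a number $\iota$.
\begin{itemize}
\item If $J\ne\emptyset$, then $\cO$ is a ball with closure in $\omega\cap\Omega$, $\theta$ is supported in $J$, and $\iota=1$.
\item If $J=\emptyset$, take a small ball $B\subset\subset\omega$ centered on $\Gamma$ and $\Theta\in C_c^\infty(B)$ equal to $1$ near the center. Then $\cO=B\cap\Omega$, $\theta=\Theta|_\Gamma$ and $\iota=0$.
\end{itemize}
The space of controls is $\cU_T=L^2(0,T;L^2(\cO)^d\times H^1(\Gamma))$.

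\begin{proposition}\label{prop:fixed}
There are $C,\gamma>0$ such that, if $T\in(0,1]$ and $\|U^0\|_V\le e^{-C/T^\gamma}$, one can find $(\tilde f,\tilde g)\in\cU_T$ and a solution $Z\in\cX_T$ of \eqref{lin} with $(F,G)=\cQ(Z)+(\tilde f1_\cO,\iota\theta\tilde g)$ such that
\[
U(T)=0,\qquad\|Z\|_{\cX_T}+\|(\tilde f,\tilde g)\|_{\cU_T}\le e^{C/T^\gamma}\|U^0\|_V .
\]
\end{proposition}

This will be proved in Section~\ref{sec:nonlinear}, and it implies Theorem~\ref{main}.
Indeed, small admissible data give $U^0\in V$ with $\|U^0\|_V\le C\epsilon_0$, because $\nabla\mathsf B(\cdot,0)$ is bounded in $L^6$.
If the constant in Theorem~\ref{main} is large enough, then $Z$ is so small that $X(\cO,t)\subset\omega$ for all $t$.
We can then take $f=(\tilde f1_\cO)\circ X^{-1}$, extended by zero, and $g=\iota\theta\tilde g$.

\subsection{Linearization and well-posedness}

The linearization at rest is \eqref{lin} with given $F$ and $G$.
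Equip $L^2(\Omega)^d\times\cH^2\times L^2(\Gamma)$ with the energy norm
\[
\|(u,\eta,\zeta)\|_H^2=\|u\|^2+\int_\Gamma\big(\alpha|\Delta_{x'}\eta|^2+\beta|\nabla_{x'}\eta|^2+|\zeta|^2\big).
\]
Let $H$ be the orthogonal complement of the closed subspace $\{(\nabla p,0,-p|_\Gamma):p\in H^1(\Omega)\}$, and let $\Pi$ be the orthogonal projection onto $H$.
A triple belongs to $H$ when $\dv u=0$ and the normal trace of $u$ is $\zeta$ on $\Gamma$ and $0$ on $\Gamma_0$.
In particular, $\zeta$ is mean-free and $|\zeta|_{-1/2}\le C\|u\|$. Set
\[
D(A)=V\cap\big(H^2(\Omega)^d\times\cH^4\times\cH^2\big),\qquad A(u,\eta,\zeta)=\Pi(\Delta u,\zeta,-\cK\eta).
\]
Then \eqref{lin} reads $U'=AU+\Pi(F,0,G)$. Finally, let $\Sigma(u,\eta,\zeta)=(u,-\eta,\zeta)$.

\begin{proposition}\label{prop:wp}
The operator $A$ generates a contraction semigroup on $H$, and $A^*=\Sigma A\Sigma$.
If $T\le1$, $U^0\in V$ and $(F,G)\in\cY_T$, then \eqref{lin} has a unique solution $Z\in\cX_T$. It coincides with the semigroup solution, and
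\[
\|Z\|_{\cX_T}\le C\big(\|U^0\|_V+\|(F,G)\|_{\cY_T}\big).
\]
\end{proposition}

Results of this type for a two-dimensional channel are in \cite{BaT19}. A proof in our setting is given in Appendix~\ref{app:A}.

The formula for $A^*$ shows that the adjoint system is the homogeneous system \eqref{lin}, up to the sign of $\eta$ and the direction of time.
By a \emph{free solution} on $[t_1,\infty)$ we mean $U(t)=e^{(t-t_1)A}U(t_1)$ with $U(t_1)\in D(A)$.
Free solutions satisfy
\begin{equation}\label{energy}
\frac{d}{dt}\|U\|_H^2=-2\|\nabla u\|^2 .
\end{equation}

\subsection{A Carleman estimate with unspecified boundary conditions}

From now on $\tau$ is a large parameter, and
\begin{equation}\label{param}
\varepsilon=10^{-3},\qquad\Lambda=\tau^{1+\varepsilon},\qquad\delta=\tau^{-1+\varepsilon},\qquad T_\tau=\tau^{-\varepsilon/2}.
\end{equation}

\begin{lemma}\label{lem:carleman}
There is $\varphi\in C^\infty(\overline\Omega)$, with $\varphi=0$ on $\partial\Omega$ and $\varphi\ge\operatorname{dist}(\cdot,\partial\Omega)$, such that the following holds for large $\tau$.
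Let $u\in L^2(-T_\tau,T_\tau;H^2(\Omega)^d)$ satisfy $u_t-\Delta u+\nabla p=0$ and $\dv u=0$ for some $p$, and put
\[
\mathsf E^2=\int_{-T_\tau}^{T_\tau}e^{-3\Lambda|t|}\|u\|_{H^1(\Omega)}^2\,dt .
\]
Then
\begin{equation}\label{carleman}
\int_{-T_\tau/2}^{T_\tau/2}\int_{\{\varphi\ge\delta/2\}}e^{2\tau\varphi-4\Lambda|t|}|u|^2\,dx\,dt\le C\tau e^{\tau\delta}\mathsf E^2+e^{C\tau}\mathsf E\,\|u\|_{L^2(\cO\times(-T_\tau,T_\tau))}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:B}.
This is the form in which we use the idea of \cite{BFS22}.
Everything that happens on $\partial\Omega$ is contained in the global term $\mathsf E^2$.
Its weight $e^{\tau\delta}$ is much smaller than the weight $e^{2\tau\varphi}\ge e^{2\tau\delta}$ at distance $\delta$ from the boundary.

\subsection{The Fourier modes of the plate}

For a free solution, let $w_n(y,t)$ be the $n$-th Fourier coefficient of $u_d$ in $S$.
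Incompressibility and the boundary conditions give, for $n\neq0$,
\begin{equation}\label{wn}
w_n(0,t)=\zeta_n,\qquad\partial_yw_n(0,t)=0,\qquad\|\partial_yw_n\|\le k\|u_n\|,\qquad|\zeta_n|\le Ck^{1/2}\|u_n\|.
\end{equation}

\begin{lemma}\label{lem:identity}
Let $n\ne0$, and let $\phi\in C^\infty([-h,0])$ vanish near $-h$ and satisfy $\phi'(0)=0$. Every free solution satisfies
\begin{equation}\label{identity}
\frac{d}{dt}\Big[\zeta_n\phi(0)-\frac1{k^2}\int_{-h}^0w_nL\phi\,dy\Big]+\kappa\eta_n\phi(0)+\frac1{k^2}\int_{-h}^0w_nL^2\phi\,dy-\frac{\phi'''(0)}{k^2}\zeta_n=0 .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the Stokes equation by the divergence-free field $\Phi=|\Gamma|^{-1}e^{-in\cdot x'}(-ink^{-2}\phi',\phi)$.
If $\tilde u$ is divergence free and $\tilde w$ is the $n$-th coefficient of $\tilde u_d$, then
\[
\int_S\tilde u\cdot\Phi=\int_{-h}^0\big(k^{-2}\tilde w_y\phi'+\tilde w\phi\big)\,dy=-k^{-2}\int_{-h}^0\tilde wL\phi\,dy .
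\]
We apply this to $u_t$ and to $\Delta u$. In the second case $\tilde w=Lw_n$, and \eqref{wn} gives $\int Lw_n\,L\phi=\int w_nL^2\phi-\zeta_n\phi'''(0)$.
The pressure contributes $p_n(0,t)\phi(0)=(\zeta_n'+\kappa\eta_n)\phi(0)$.
\end{proof}

The rigid boundary couples the modes. The next result shows that a high mode is nevertheless a sum of two damped oscillations, up to an exponentially small error.

\begin{lemma}\label{lem:two}
There are $k_0>1$ and smooth functions $\lambda^+$ and $\lambda^-=\overline{\lambda^+}$ on $[k_0,\infty)$ such that
\begin{equation}\label{roots}
\re\lambda^\pm(k)<0,\qquad\lambda^\pm(k)=\pm i\sqrt\alpha\,k^2+O(k),\qquad\frac{d\lambda^\pm}{dk}=\pm2i\sqrt\alpha\,k+O(1),
\end{equation}
and with the following property.
For every free solution on $[0,\infty)$ and every $n$ with $k\ge k_0$, there are $a_n^\pm\in\mathbb C$ such that
\[
\big\|\zeta_n-a_n^+e^{\lambda^+(k)t}-a_n^-e^{\lambda^-(k)t}\big\|_{L^2(1/k,1)}\le Ce^{-ck}\|U(0)\|_H .
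\]
\end{lemma}

The proof is in Appendix~\ref{app:C}.

\section{Null controllability in arbitrary time}\label{sec:control}

We first prove null controllability of the linear system \eqref{lin}, with an estimate of the cost, and then pass to the nonlinear system.

\subsection{Controllability of the linearized problem}

For a free solution, set
\[
\Obs(t_1,t_2)^2=\int_{t_1}^{t_2}\Big(\|u\|_{L^2(\cO)}^2+\|\theta\zeta\|_{H^{-1}(\Gamma)}^2\Big)\,dt .
\]
The main work concerns free solutions on $[-T_\tau,\infty)$ that do not decay too fast, in the sense that
\begin{equation}\label{slow}
\|U(0)\|_H=1,\qquad\|U(t)\|_H\le e^{\Lambda|t|}\quad\text{for }|t|\le T_\tau .
\end{equation}
We use the notation
\[
N=\tau^{1-4\varepsilon},\qquad M=\tau^{1+2\varepsilon},\qquad\av{a}=\Lambda\int_{-1/\Lambda}^0a(t)\,dt .
\]

\subsubsection{The intermediate frequencies}

\begin{lemma}\label{lem:band}
For large $\tau$, every free solution with \eqref{slow} and $\Obs(-T_\tau,T_\tau)\le e^{-2\tau}$ satisfies
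\[
\sum_{N\le|n|\le M}\av{|\zeta_n|^2}\le e^{-\tau^{1/6}} .
\]
\end{lemma}

\begin{proof}
Put $t_0=\tau^{-1/16}$, $R=\tau^{1/4}$ and $s=31/32$. For large $\tau$,
\begin{equation}\label{scales}
2/N\le t_0\le T_\tau/3,\qquad\Lambda t_0\le Mt_0\le\tau^{0.94},\qquad N^s\ge\tau^{0.96},\qquad(t_0R)^s\ge\tau^{0.18}.
\end{equation}

\smallskip\noindent{\sc 1. Reduction to exponentials.}
Apply Lemma~\ref{lem:two} from the time $-2t_0$, at which $\|U\|_H\le e^{2\Lambda t_0}$.
Write $\lambda_n^\pm=\lambda^\pm(|n|)$. By \eqref{scales}, for $N/2\le|n|\le2M$,
\begin{equation}\label{decomp}
\zeta_n(t)=b_n^+e^{\lambda_n^+t}+b_n^-e^{\lambda_n^-t}+r_n(t),\qquad\|r_n\|_{L^2(-t_0,t_0)}\le e^{-cN}.
\end{equation}
In $L^2(0,1/M)$, the two exponentials have squared norms at least $c/M$, and their scalar product is $O(N^{-2})=o(1/M)$.
Since $|\zeta_n|\le C$ on this interval, we obtain
\begin{equation}\label{bbound}
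|b_n^\pm|\le C\qquad(N/2\le|n|\le2M).
\end{equation}
Now fix $n$ with $N\le k=|n|\le M$. We will show that $|b_n^+|\le e^{-\tau^{1/6}}$.

\smallskip\noindent{\sc 2. The modes close to $n$.} Let
\[
\mathcal C=\big\{\xi\in\Z^{d-1}\setminus\{0\}:\ |\xi|\le R,\ \big||n+\xi|^2-k^2\big|\le R\big\}.
\]
We claim that $\#\mathcal C\le C\sqrt R$.
Every $\xi\in\mathcal C$ satisfies $|n\cdot\xi|\le R^2$.
If $d=3$ and $\xi,\xi'\in\mathcal C$, computing in an orthonormal basis containing $n/k$ gives $|\det(\xi,\xi')|\le2R^3/k<1$.
The determinant is an integer, so it vanishes.
In both dimensions, therefore, $\mathcal C\subset\Z\xi_0$ for some nonzero integer vector $\xi_0$.
With $a=n\cdot\xi_0/|\xi_0|$, the condition $j\xi_0\in\mathcal C$ implies $|(j|\xi_0|+a)^2-a^2|\le R$.
The set $\{z\in\R:|z^2-a^2|\le R\}$ is covered by two intervals of length $\sqrt{2R}$. This proves the claim.

\smallskip\noindent{\sc 3. A test function.}
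Choose $\psi_1\in C^\infty(\Gamma)$ supported in $\{\theta=1\}$ and $\psi_2\in C_c^\infty(-1,1)$, both of Gevrey class $1/s$ and of integral one.
Integrating by parts an optimal number of times gives
\begin{equation}\label{gevrey}
\Big|\int_\Gamma\psi_1e^{i\xi\cdot x'}dx'\Big|\le Ce^{-c|\xi|^s},\qquad
|\Psi(\mu)|\le Ce^{|\re\mu|-c|\mu|^s},\quad\text{where }\Psi(\mu):=\int_\R\psi_2(t)e^{\mu t}dt,
\end{equation}
for $\xi\in\Z^{d-1}$ and $\mu\in\mathbb C$. Define
\[
P(\xi)=\prod_{\xi'\in\mathcal C}\Big(1-\frac{\xi\cdot\xi'}{|\xi'|^2}\Big),\qquad\psi=e^{-in\cdot x'}P(i\nabla_{x'})\psi_1,\qquad\mathsf G(\xi)=\int_\Gamma\psi\,e^{i(n+\xi)\cdot x'}dx' .
\]
Then $\mathsf G(\xi)=P(\xi)\int_\Gamma\psi_1e^{i\xi\cdot x'}$. Hence $\mathsf G(0)=1$ and $\mathsf G=0$ on $\mathcal C$.
With $j=\#\mathcal C\le C\tau^{1/8}$, we have $|P(\xi)|\le(1+|\xi|)^j$ and $\sup_{r\ge0}(1+r)^je^{-cr^s/2}\le(C(j+1))^{j/s}$. Therefore
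\begin{equation}\label{Gbound}
|\mathsf G(\xi)|\le e^{\tau^{1/7}}e^{-c|\xi|^s},\qquad\|\psi\|_{H^1(\Gamma)}\le CMe^{\tau^{1/7}} .
\end{equation}
Let $\psi_3(t)=t_0^{-1}\psi_2(t/t_0)e^{-\lambda_n^+t}$, so that $|\psi_3|\le e^{CMt_0}$, and consider
\begin{equation}\label{pairing}
\mathcal I=\int_\R\int_\Gamma\zeta\,\psi\,\psi_3\,dx'\,dt=\sum_{\xi}\mathsf G(\xi)\int_\R\zeta_{n+\xi}\,\psi_3\,dt .
\end{equation}
Since $\theta=1$ on the support of $\psi$, we have $|\mathcal I|\le e^\tau\Obs(-T_\tau,T_\tau)\le e^{-\tau}$.

\smallskip\noindent{\sc 4. Isolating $b_n^+$.}
For $|\xi|>k/2$ we use \eqref{Gbound} and the bound $|\zeta_{n+\xi}|\le Ce^{\Lambda t_0}$ on $(-t_0,t_0)$.
For $|\xi|\le k/2$ we insert \eqref{decomp}. This gives
\begin{equation}\label{finite}
\Big|\mathcal I-\sum_{|\xi|\le k/2}\sum_\pm\mathsf G(\xi)\,b_{n+\xi}^\pm\,\Psi(\mu_\xi^\pm)\Big|\le Ce^{\tau^{1/7}+CMt_0-cN^s}\le e^{-\sqrt\tau},
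\end{equation}
where, by \eqref{roots},
\[
\mu_\xi^\pm:=t_0(\lambda_{n+\xi}^\pm-\lambda_n^+)=i\sqrt\alpha\,t_0\big(\pm|n+\xi|^2-k^2\big)\big(1+O(1/k)\big).
\]
Each of these numbers satisfies $|\mu|\le Ck^2$, and hence $|\re\mu|\le C|\mu|/k\le C|\mu|^{1/2}$.
Since $s>1/2$, \eqref{gevrey} yields $|\Psi(\mu_\xi^\pm)|\le Ce^{-c|\mu_\xi^\pm|^s}$.

The term of the sum in \eqref{finite} with $\xi=0$ and sign $+$ is $b_n^+$.
The terms with $\xi\in\mathcal C$ vanish.
In every other term, $|\xi|>R$ or $|\mu_\xi^\pm|\ge ct_0R$.
By \eqref{bbound} and \eqref{Gbound}, such a term is at most $Ce^{\tau^{1/7}-c(t_0R)^s}$, and there are at most $CM^2$ of them.
As $1/7<1/6<0.18$, we conclude that $|b_n^+|\le e^{-\tau^{1/6}}$.

The same argument, with the signs exchanged, applies to $b_n^-$.
On $(-1/\Lambda,0)$ one has $|e^{\lambda_n^\pm t}|\le e^{CM/\Lambda}=e^{C\tau^\varepsilon}$.
Summing \eqref{decomp} over the at most $CM^2$ modes of the band finishes the proof.
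\end{proof}

\subsubsection{An observability inequality}

\begin{proposition}\label{prop:slow}
There is $C_0\ge2$ such that, for large $\tau$, every free solution with \eqref{slow} satisfies $\Obs(-T_\tau,T_\tau)\ge e^{-C_0\tau}$.
\end{proposition}

\begin{proof}
Suppose that $\Obs(-T_\tau,T_\tau)<e^{-C_0\tau}$, where $C_0$ is chosen in Step 1.
Take $0\le\vartheta_0\in C_c^\infty(-1,0)$ with $\int\vartheta_0^2=1$, and put $\vartheta(t)=\vartheta_0(\Lambda t)$ and $\sigma=\vartheta^2$.
Then $\av{\sigma}=1$. Since the energy is nonincreasing,
\begin{equation}\label{lower}
\av{\sigma\|U\|_H^2}\ge1 .
\end{equation}
We will contradict this. Below, $o(1)$ refers to $\tau\to\infty$ and is uniform in the solution.

\smallskip\noindent{\sc 1. The fluid velocity.}
By \eqref{energy} and \eqref{slow}, the integral of $\|\nabla u\|^2$ over $[j/\Lambda,(j+1)/\Lambda]\cap[-T_\tau,T_\tau]$ is at most $Ce^{2|j|}$ for every $j\in\Z$.
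Hence $\av{\|\nabla u\|^2}\le C\Lambda$, and $\mathsf E\le C$ in Lemma~\ref{lem:carleman}.
Let $\Omega^\delta=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge\delta\}$. On this set $\varphi\ge\delta$. For a suitable fixed $C_0\geq2$, \eqref{carleman} gives
\begin{equation}\label{interior}
\av{\|u\|_{L^2(\Omega^\delta)}^2}\le C\Lambda\big(\tau e^{-\tau\delta}+e^{(C-C_0)\tau}\big)\le e^{-\tau^\varepsilon/2}.
\end{equation}
Integration along the normals to $\partial\Omega$ shows that $\|u\|^2\le C\|u\|_{L^2(\Omega^\delta)}^2+C\delta^2\|\nabla u\|^2$. Thus
\begin{equation}\label{usmall}
\av{\|u\|^2}\le C\delta^2\Lambda=C\tau^{-1+3\varepsilon}.
\end{equation}

\smallskip\noindent{\sc 2. The plate velocity.}
We have $|\zeta|_{-1/2}\le C\|u\|$ and $|\zeta|_{1/2}\le C\|\nabla u\|$. Therefore
\[
\sum_{|n|<N}\av{|\zeta_n|^2}+\sum_{|n|>M}\av{|\zeta_n|^2}\le CN\tau^{-1+3\varepsilon}+C\frac{\Lambda}{M}\le C\tau^{-\varepsilon}.
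\]
Together with Lemma~\ref{lem:band}, this gives
\begin{equation}\label{zsmall}
\av{|\zeta|_0^2}=o(1).
\end{equation}

\smallskip\noindent{\sc 3. The displacement, for $k>\tau^{2/5}$.}
With $\phi=\phi^k$, identity \eqref{identity} reads $Y_n'+\kappa\eta_n=W_n$. By \eqref{wn},
\[
|Y_n|\le|\zeta_n|+C\|u_n\|\le Ck^{1/2}\|u_n\|,\qquad|W_n|\le Ck^{3/2}\|u_n\|.
\]
Multiply by $\sigma\overline{\eta_n}$ and integrate by parts in time:
\[
\av{\sigma\kappa|\eta_n|^2}\le C\av{|Y_n||\zeta_n|+(\Lambda|Y_n|+|W_n|)\,\vartheta|\eta_n|}.
\]
Young's inequality gives $\av{\sigma\kappa|\eta_n|^2}\le C\av{|\zeta_n|^2+(1+\Lambda^2k^{-3})\|u_n\|^2}$.
By \eqref{usmall} and \eqref{zsmall},
\begin{equation}\label{etahigh}
\sum_{k>\tau^{2/5}}\av{\sigma\kappa|\eta_n|^2}\le o(1)+C\tau^{-1/5+5\varepsilon}=o(1).
\end{equation}

\smallskip\noindent{\sc 4. The displacement, for $1\le k\le\tau^{2/5}$.}
Let $\phi(y,t)$ be a finite sum of functions as in Lemma~\ref{lem:identity}, multiplied by elements of $C_c^\infty(-1/\Lambda,0)$. Then \eqref{identity} gives
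\begin{equation}\label{identity2}
\Big\langle\kappa\eta_n\phi(0,\cdot)-\zeta_n\big(\phi_t+k^{-2}\phi_{yyy}\big)(0,\cdot)+k^{-2}\int_{-h}^0w_n(\partial_t+L)L\phi\,dy\Big\rangle=0 .
\end{equation}
We choose
\[
\phi(y,t)=\chi\Big(\frac{hy}{2\delta}\Big)\Big[\sigma(t)\cosh ky-\sigma'(t)\Big(\frac{\sinh ky}{k}-y\Big)\Big],
\]
extended by zero for $y\le-2\delta$.
At $y=0$ we have $\phi=\sigma$, $\phi_y=0$ and $\phi_t+k^{-2}\phi_{yyy}=0$.
On $(-\delta,0)$ we have $L\phi=-k^2y\sigma'$. Since $k^2\le\Lambda$, on this interval
\[
k^{-2}|(\partial_t+L)L\phi|=|y|\,|\sigma''-k^2\sigma'|\le C\delta\Lambda^2 .
\]
On $(-2\delta,-\delta)$ the left-hand side is at most $\tau^C$, because $k\delta\le1$.
Put $d_n(t)=\|w_n(\cdot,t)\|_{L^2(-2\delta,-\delta)}$.
By \eqref{wn}, $|w_n|\le\delta^{-1/2}d_n+Ck\delta^{1/2}\|u_n\|$ on $(-\delta,0)$.
So \eqref{identity2} implies
\[
\kappa\,\big|\av{\sigma\eta_n}\big|\le Ck\Lambda^2\delta^{5/2}\av{\|u_n\|}+\tau^C\av{d_n}.
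\]
Moreover, $|\eta_n(t)-\av{\sigma\eta_n}|\le\Lambda^{-1}\av{|\zeta_n|}$ on $(-1/\Lambda,0)$, and $\kappa\le C\Lambda^2$. Consequently,
\begin{equation}\label{etalow}
\sum_{1\le k\le\tau^{2/5}}\av{\sigma\kappa|\eta_n|^2}\le C\Lambda^4\delta^5\av{\|u\|^2}+\tau^C\av{\|u\|^2_{L^2(\Omega^\delta)}}+C\av{|\zeta|_0^2}=o(1).
\end{equation}
Here we used $\Lambda^4\delta^5\le1$, \eqref{interior}, \eqref{usmall} and \eqref{zsmall}.

Estimates \eqref{usmall}, \eqref{zsmall}, \eqref{etahigh} and \eqref{etalow} show that $\av{\sigma\|U\|_H^2}=o(1)$. For large $\tau$ this contradicts \eqref{lower}.
\end{proof}

We now remove assumption \eqref{slow}. The second half of the next proof is the telescoping form of the Lebeau--Robbiano method \cite{LR95}, due to Miller \cite{Mil10}.

\begin{theorem}\label{thm:obs}
Let $\gamma=2/\varepsilon$. Every free solution on $[0,\infty)$ satisfies
\[
\|U(T)\|_H\le e^{C/T^\gamma}\Obs(0,T)\qquad\text{for all }T\in(0,1].
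\]
\end{theorem}

\begin{proof}
We first show that, for large $\tau$,
\begin{equation}\label{onestep}
\|U(4T_\tau)\|_H\le e^{C_0\tau}\Obs(0,4T_\tau)+e^{-2C_0\tau}\|U(0)\|_H .
\end{equation}
Let $t^*$ maximize $e^{-\Lambda|t-2T_\tau|}\|U(t)\|_H$ on $[0,4T_\tau]$. Then
\[
\|U(4T_\tau)\|_H\le\|U(2T_\tau)\|_H\le e^{-\Lambda|t^*-2T_\tau|}\|U(t^*)\|_H .
\]
If $|t^*-2T_\tau|\ge T_\tau$, then \eqref{onestep} follows, because $\Lambda T_\tau=\tau^{1+\varepsilon/2}\ge2C_0\tau$.
Otherwise $[t^*-T_\tau,t^*+T_\tau]\subset[0,4T_\tau]$, and maximality gives $\|U(t)\|_H\le e^{\Lambda|t-t^*|}\|U(t^*)\|_H$ on this interval.
We may assume that $U(t^*)\neq0$.
Proposition~\ref{prop:slow}, applied to $U(t^*+\cdot)/\|U(t^*)\|_H$, gives $\|U(t^*)\|_H\le e^{C_0\tau}\Obs(0,4T_\tau)$. So \eqref{onestep} holds in this case too.

Since the energy is nonincreasing, it is enough to prove the theorem for small $T$.
Define $\tau$ by $T=\sum_{j\ge0}4T_{\tau_j}$, where $\tau_j=2^j\tau$. Then $\tau=CT^{-\gamma}$.
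Let $s_j=\sum_{i\ge j}4T_{\tau_i}$. Applying \eqref{onestep} on $(s_{j+1},s_j)$, we obtain
\[
e^{-2C_0\tau_j}\|U(s_j)\|_H-e^{-2C_0\tau_{j+1}}\|U(s_{j+1})\|_H\le e^{-C_0\tau_j}\Obs(0,T).
\]
The sum over $j\ge0$ gives $\|U(T)\|_H\le Ce^{2C_0\tau}\Obs(0,T)$.
\end{proof}

\subsubsection{Null controllability and its cost}

\begin{proposition}\label{prop:linear}
For $T\in(0,1]$ and $U^0\in V$, there is $(\tilde f,\tilde g)\in\cU_T$ such that the solution of \eqref{lin} with $(F,G)=(\tilde f1_\cO,\iota\theta\tilde g)$ satisfies
\[
U(T)=0,\qquad\|Z\|_{\cX_T}+\|(\tilde f,\tilde g)\|_{\cU_T}\le e^{C/T^\gamma}\|U^0\|_V .
\]
\end{proposition}

\begin{proof}
The control operator $\mathcal B(\tilde f,\tilde g)=\Pi(\tilde f1_\cO,0,\iota\theta\tilde g)$ is bounded from $L^2(\cO)^d\times H^1(\Gamma)$ to $H$, and
\[
\|\mathcal B^*U\|^2=\|u\|^2_{L^2(\cO)}+\iota\|\theta\zeta\|^2_{H^{-1}(\Gamma)} .
\]
If $\iota=0$, then $\int_\Gamma\theta\zeta\xi=\int_\cO u\cdot\nabla(\Theta\xi)$ for all $\xi=\xi(x')\in H^1(\Gamma)$, so that $\|\theta\zeta\|_{H^{-1}(\Gamma)}\le C\|u\|_{L^2(\cO)}$.
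In both cases, Theorem~\ref{thm:obs}, the identity $A^*=\Sigma A\Sigma$ and the density of $D(A)$ give
\begin{equation}\label{dual}
\|e^{TA^*}\Phi\|_H^2\le e^{C/T^\gamma}\int_0^T\|\mathcal B^*e^{tA^*}\Phi\|^2dt\qquad\forall\Phi\in H .
\end{equation}
By duality, there is a null control of norm at most $e^{C/T^\gamma}\|U^0\|_H$. The bound for $Z$ follows from Proposition~\ref{prop:wp}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let us explain the role of \eqref{geom}.
In the channel $\Omega=\T^{d-1}\times(-\pi,0)$, the shear flow $u=e^{-t}\sin y\,e_1$, $p=0$, $\eta=0$ is not seen by the plate. So a force on the plate alone does not control the linearized system.

Suppose next that there is no force on the plate and that $\cO$ is at positive distance from $\Gamma$. Decrease $h$ so that $S\cap\cO=\emptyset$.
In the notation of Appendix~\ref{app:C}, take $\lambda=\lambda^+(k)$, $\phi=\chi\phi_\lambda$ and
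\[
\Phi=e^{in\cdot x'}\big((ink^{-2}\phi',\phi),\ \lambda^{-1},\ 1\big),\qquad p=-\chi k^{-1}m(m+k)e^{ky+in\cdot x'} .
\]
The eigenvalue equations hold on $\Gamma$ and where $\chi=1$. By \eqref{tail}, $\|(A-\lambda)\Phi\|_H\le Ce^{-ck}$, and so $\|e^{tA}\Phi-e^{\lambda t}\Phi\|_H\le Ce^{-ck}$ for $t\le1$.
The velocity in $\cO$ is thus $O(e^{-ck})$, whereas $\|e^{TA}\Phi\|_H\ge e^{-CkT}-Ce^{-ck}$.
Letting $k\to\infty$, we see that for small $T$ no inequality of the form \eqref{dual} holds, whatever the constant.
\end{remark}

\subsection{Controllability of the nonlinear system}\label{sec:nonlinear}

We prove Proposition~\ref{prop:fixed} by applying linear controls on a sequence of shrinking intervals.
This is a variant of the method of \cite{LTT13}; see \cite{Mar26} for an account of such iterations.

Consider first a single interval of length $T\le1$.
Let $Z^{\rm lin}$ and $(\tilde f,\tilde g)$ be given by Proposition~\ref{prop:linear}.
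Let $\mathcal L:\cY_T\to\cX_T$ be the solution operator of \eqref{lin} with zero initial data.
With the same control, the nonlinear system is $Z=Z^{\rm lin}+\mathcal L\cQ(Z)$.
By Lemma~\ref{lem:Q} and Proposition~\ref{prop:wp}, the right-hand side is a contraction of the closed ball of radius $2\|Z^{\rm lin}\|_{\cX_T}$, provided this radius is below a constant independent of $T$.
The fixed point satisfies $\|Z-Z^{\rm lin}\|_{\cX_T}\le C\|Z^{\rm lin}\|^2_{\cX_T}$, and the linear state vanishes at time $T$.
Hence there is a function $K(T)=e^{C_1/T^\gamma}$ such that $K(T)\|U^0\|_V\le1$ implies
\begin{equation}\label{quadratic}
\|Z\|_{\cX_T}+\|(\tilde f,\tilde g)\|_{\cU_T}\le K(T)\|U^0\|_V,\qquad\|U(T)\|_V\le K(T)\|U^0\|_V^2 .
\end{equation}

Now let $q=(3/4)^{1/\gamma}$, and divide $(0,T)$ into consecutive intervals of lengths $(1-q)q^jT$, $j\ge0$.
Put $K_j=K((1-q)q^jT)$, so that $K_{j+1}=K_j^{4/3}$.
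Let $U^j$ be the state at the beginning of the $j$-th interval, and let $x_j=K_j^3\|U^j\|_V$.
If $x_j\le1$, then \eqref{quadratic} applies on this interval and gives
\[
x_{j+1}\le K_j^5\|U^j\|_V^2\le x_j^2 .
\]
So, if $x_0\le1/2$, the construction can be continued indefinitely, and $x_j\le x_0^{2^j}$.
The norms of the solutions and controls on the successive intervals have sum at most $\sum_jx_j\le2x_0$.
The states match at the junctions. The pieces therefore define a control in $\cU_T$ and a solution in $\cX_T$, and $U(T)=\lim_jU^j=0$.
Since $2K_0^3\le e^{C/T^\gamma}$, this proves Proposition~\ref{prop:fixed} and Theorem~\ref{main}. \qed

\begin{appendices}

\section{Proof of Proposition \ref{prop:wp}}\label{app:A}

We use two classical facts about the Stokes system with homogeneous Dirichlet conditions in a smooth bounded domain; see \cite{Tem77}.
For the stationary problem, a force in $L^2$ gives $(u,p)\in H^2\times H^1$.
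For the evolution problem, the $L^2(\Omega\times(0,1))$ norms of $u_t$, $\nabla^2u$ and $\nabla p$ are bounded by the $L^2$ norm of the force and the $H^1_0$ norm of the divergence-free initial velocity.
The boundary value $\zeta e_d$ is removed by subtracting $\cE\zeta$.
Below, $(\cdot,\cdot)$ denotes $L^2$ scalar products and the corresponding dualities.

\medskip\noindent{\sc 1. The semigroup.}
Since $\partial_yu_d=0$ on $\Gamma$, for $U,\tilde U\in D(A)$ we have
\[
(AU,\tilde U)_H=-(\nabla u,\nabla\tilde u)+(\cK\zeta,\tilde\eta)-(\cK\eta,\tilde\zeta).
\]
This gives \eqref{energy}, the dissipativity of $A$ and the symmetry of $\Sigma A$.
To solve $U-AU=(F_1,F_2,F_3)\in H$, put $\eta=\zeta+F_2$ and apply the Lax--Milgram theorem to
\[
(u,\tilde u)+(\nabla u,\nabla\tilde u)+(\zeta+\cK\zeta,\tilde\zeta)=(F_1,\tilde u)+(F_3-\cK F_2,\tilde\zeta)
\]
on the space of pairs with $(u,0,\zeta)\in V$ and $\zeta\in\cH^2$.
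Stokes regularity gives $u\in H^2$ and a pressure $p\in H^1$.
Testing with $(\cE\tilde\zeta,\tilde\zeta)$ shows that $\zeta+\cK\eta=F_3+p$, after adding a constant to $p$. Hence $\eta\in\cH^4$.
So $A$ is maximal dissipative and generates a contraction semigroup.
The inclusion $\Sigma A\Sigma\subset A^*$ is an equality, since both operators are generators.

\medskip\noindent{\sc 2. Energy estimates.}
Extending the sources by zero, we may take $T=1$.
Assume first that $U^0\in D(A)$ and that $F$ and $G$ are smooth. Then $U\in C^1([0,1];H)\cap C([0,1];D(A))$, and $Z\in\cX_1$. Set
\[
\mathsf D=\|U^0\|_V+\|(F,G)\|_{\cY_1},\qquad\mathsf X^2=\int_0^1\big(\|u\|_{H^2}^2+\|u_t\|^2+\|\nabla p\|^2\big)\,dt .
\]
Call a quantity \emph{subordinate} if, for every $\epsilon>0$, it is at most $\epsilon\mathsf X+C_\epsilon\mathsf D$.
The basic energy estimate is $\sup_t\|U\|_H+\|u\|_{L^2(0,1;H^1)}\le C\mathsf D$.

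Multiply the $n$-th coefficients of the fluid and plate equations by $k^2\chi^2\overline{u_n}$ and $k^2\overline{\zeta_n}$, respectively.
The pressure terms on $\Gamma$ cancel, and we find
\begin{multline*}
\frac{k^2}2\frac d{dt}\big(\|\chi u_n\|^2+|\zeta_n|^2+\kappa|\eta_n|^2\big)+k^2\|\chi\partial_yu_n\|^2+k^4\|\chi u_n\|^2\\
\le k^2\|F_n\|\|\chi u_n\|+k^2|G_n||\zeta_n|+Ck^2\big(\|\chi\partial_yu_n\|+\|p_n\|\big)\|u_n\| .
\end{multline*}
We also have $k^3|\zeta_n|^2\le C(k^2\|\chi\partial_yu_n\|^2+k^4\|\chi u_n\|^2+k^2\|u_n\|^2)$ and $\sum_nk^2\|p_n\|\|u_n\|\le C\|\nabla p\|\|\nabla u\|$.
Young's inequality and summation in $n$ give
\begin{equation}\label{tangential}
\sup_t\big(|\eta|_3+|\zeta|_1\big)+\|\zeta\|_{L^2(0,1;\cH^{3/2})}\le C\mathsf D+C(\mathsf D\mathsf X)^{1/2}.
\end{equation}
So the left-hand side is subordinate.

\medskip\noindent{\sc 3. The pressure on the plate.}
We use the added mass operator, as in \cite{Ray10}.
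For $\xi\in\cH^1$, let $\mathcal N\xi\in H^{5/2}(\Omega)$ be harmonic, with normal derivative $\xi$ on $\Gamma$ and $0$ on $\Gamma_0$. Normalize it so that $\mathcal M\xi:=\mathcal N\xi|_\Gamma$ is mean-free.
Then $\mathcal M:\cH^1\to\cH^2$ is bounded and $(\mathcal M\xi,\xi)=\|\nabla\mathcal N\xi\|^2\ge0$.
By the Fredholm alternative, $I+\mathcal M$ is an isomorphism of $\cH^1$.

Multiply the fluid equation by $\nabla\mathcal N\xi$. Using $(u_t,\nabla\mathcal N\xi)=(\zeta_t,\mathcal M\xi)$ and the plate equation, we get
\[
(p,\xi+\mathcal M\xi)=(\cK\eta-G,\mathcal M\xi)+(\Delta u+F,\nabla\mathcal N\xi).
\]
One integration by parts gives $|(\Delta u,\nabla\mathcal N\xi)|\le C\|u\|_{H^{7/4}}|\xi|_1$.
Hence the mean-free part $p^\sharp$ of $p|_\Gamma$ satisfies
\[
|p^\sharp|_{-1}\le C\big(|\eta|_2+\|G\|_{L^2(\Gamma)}+\|F\|+\|u\|_{H^{7/4}}\big).
\]
The $L^2(0,1)$ norm of the right-hand side is subordinate, by interpolation between $H^1$ and $H^2$.
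Since $|p^\sharp|_{1/2}\le C\|\nabla p\|$, a second interpolation shows that $\|p^\sharp\|_{L^2(0,1;\cH^{-1/2})}$ is subordinate.

\medskip\noindent{\sc 4. Conclusion.}
Multiplying the $n$-th coefficient of the plate equation by $k^3\overline{\eta_n}$, integrating in time and summing, we obtain
\[
\int_0^1|\eta|_{7/2}^2\,dt\le C\sup_t|\zeta|_1|\eta|_2+C\int_0^1\big(|\zeta|_{3/2}^2+|p^\sharp|_{-1/2}^2+\|G\|_{L^2(\Gamma)}^2\big)\,dt .
\]
So $\|\eta\|_{L^2(0,1;\cH^{7/2})}$ is subordinate. By the plate equation, so is $\|\zeta_t\|_{L^2(0,1;\cH^{-1/2})}$.
The Stokes estimate for $u-\cE\zeta$ and \eqref{lift} give
\[
\mathsf X\le C\big(\mathsf D+\|\zeta\|_{L^2(0,1;\cH^{3/2})}+\|\zeta_t\|_{L^2(0,1;\cH^{-1/2})}\big),
\]
and therefore $\mathsf X\le C\mathsf D$. Since $\int_\Gamma(p+G)=0$, we conclude that $\|Z\|_{\cX_1}\le C\mathsf D$.

General data are treated by approximation. To see that $D(A)$ is dense in $V$, approximate $\eta$, $\zeta$ and $u-\cE\zeta$ separately.
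Uniqueness follows from the energy identity, which is valid in $\cX_T$. \qed

\section{Proof of Lemma \ref{lem:carleman}}\label{app:B}

We use the weight of Fursikov and Imanuvilov \cite{FI96} and eliminate the pressure by taking the curl, as in \cite{Gue07}.
For the Dirichlet Stokes system, boundary terms are also bounded by global estimates with weights depending only on time in \cite{FGIP04}.
In this appendix, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega\times\R)$.

\medskip\noindent{\sc 1. Compactly supported functions.}
Fix a ball $\cO_0\subset\subset\cO$.
There is $\psi_0\in C^\infty(\overline\Omega)$ that is positive in $\Omega$, vanishes on $\partial\Omega$ and has no critical point in $\overline\Omega\setminus\cO_0$.
This is \cite[Lemma 1.1]{FI96}; its proof, which moves the critical points of a Morse function into $\cO_0$, applies on any compact connected manifold with boundary.

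Let $\phi=e^{a\psi_0}$ with $a\ge1$, and let $W=e^{\tau\phi}z$ with $z\in C_c^\infty(\Omega\times\R)$.
Then $e^{\tau\phi}(z_t-\Delta z)=P_1W+P_2W$, where
\[
P_1=-\Delta-\tau^2|\nabla\phi|^2,\qquad P_2=\partial_t+2\tau\nabla\phi\cdot\nabla+\tau\Delta\phi .
\]
Integration by parts gives
\begin{align*}
2(P_1W,P_2W)&=\iint4\tau\nabla^2\phi(\nabla W,\nabla W)+\big(4\tau^3\nabla^2\phi(\nabla\phi,\nabla\phi)-\tau\Delta^2\phi\big)W^2,\\
\iint\phi|\nabla W|^2&=(P_1W,\phi W)+\iint\big(\tau^2\phi|\nabla\phi|^2+\tfrac12\Delta\phi\big)W^2 .
\end{align*}
With $C$ independent of $a$, we have $\nabla^2\phi\ge-Ca\phi I$ and $\nabla^2\phi(\nabla\phi,\nabla\phi)\ge\phi^3(a^4|\nabla\psi_0|^4-Ca^3)$.
Using the second identity to bound the gradient term in the first, we obtain
\[
\|P_1W\|^2+2(P_1W,P_2W)\ge\iint\tau a\phi|\nabla W|^2+\tau^3\phi^3\big(4a^4|\nabla\psi_0|^4-Ca^3\big)W^2-C_a\tau^2W^2 .
\]
Fix $a$ so that the bracket is at least $1$ outside $\cO_0$.
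Put $\varphi=C_2(\phi-1)$, with $C_2$ so large that $\varphi\ge\operatorname{dist}(\cdot,\partial\Omega)$.
After rescaling $\tau$, we get, for large $\tau$,
\begin{equation}\label{basic}
\tau^3\|e^{\tau\varphi}z\|^2+\tau\|e^{\tau\varphi}\nabla z\|^2\le C\|e^{\tau\varphi}\mathcal Pz\|^2+e^{C\tau}\|z\|_{L^2(\cO_0\times\R)}^2
\end{equation}
with $\mathcal P=\partial_t-\Delta$. Omitting $\partial_t$ from $P_2$ proves the same for $\mathcal P=\Delta$.
By density, \eqref{basic} holds for compactly supported $z\in L^2(\R;H^2(\Omega))$, provided in the parabolic case that $z_t\in L^2$.

\medskip\noindent{\sc 2. The vorticity.}
Let $\rho(t)=e^{-2\Lambda|t|}\rho_0(t/T_\tau)$, where $\rho_0\in C_c^\infty(-1,1)$ takes values in $[0,1]$ and equals $1$ on $[-1/2,1/2]$. Then
\begin{equation}\label{rho}
|\rho'|\le2\Lambda\rho+C\Lambda e^{-2\Lambda|t|}1_{\{T_\tau/2\le|t|\le T_\tau\}} .
\end{equation}
Let $\chi_\delta=\chi_0(\varphi/\delta)$, where $\chi_0$ is smooth and nondecreasing, vanishes on $(-\infty,1/4]$ and equals $1$ on $[1/2,\infty)$.
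We have $|\nabla^j\chi_\delta|\le C\tau^j$ for $j=1,2$, and
\begin{equation}\label{layer}
e^{2\tau\varphi}\le e^{\tau\delta}\quad\text{on the support of }\nabla\chi_\delta .
\end{equation}

The functions $\varpi_{ij}=\partial_iu_j-\partial_ju_i$ solve the heat equation, so they are smooth in the interior.
Multiplying this equation by $\rho^2\chi_{\delta/2}^2\varpi$ gives
\begin{equation}\label{cacc}
\iint_{\{\varphi\ge\delta/4\}}\rho^2|\nabla\varpi|^2\le C\iint\big(\rho|\rho'|+\tau^2\rho^2\big)|\varpi|^2\le C\tau^2\mathsf E^2 .
\end{equation}
Let $\mathsf O=\|u\|_{L^2(\cO\times(-T_\tau,T_\tau))}$.
Introduce a fixed cut-off function supported in $\cO$ and equal to $1$ on $\cO_0$, and integrate by parts once. With \eqref{cacc}, this gives $\|\rho\varpi\|^2_{L^2(\cO_0\times\R)}\le C\tau\mathsf E\,\mathsf O$.

Apply \eqref{basic} to $z=\rho\chi_\delta\varpi$, for which $z_t-\Delta z=\rho'\chi_\delta\varpi-\rho[\Delta,\chi_\delta]\varpi$.
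By \eqref{rho}, \eqref{layer} and \eqref{cacc},
\[
\|e^{\tau\varphi}(z_t-\Delta z)\|^2\le C\Lambda^2\|e^{\tau\varphi}z\|^2+e^{C\tau-\Lambda T_\tau/2}\mathsf E^2+C\tau^4e^{\tau\delta}\mathsf E^2 .
\]
The first term is absorbed, since $\Lambda^2=o(\tau^3)$. The second is at most $\mathsf E^2$, since $\Lambda T_\tau=\tau^{1+\varepsilon/2}$. Thus
\begin{equation}\label{vort}
\|e^{\tau\varphi}\nabla z\|^2\le C\tau^4e^{\tau\delta}\mathsf E^2+e^{C\tau}\mathsf E\,\mathsf O .
\end{equation}

\medskip\noindent{\sc 3. The velocity.}
Since $\dv u=0$, we have $\Delta u_j=\sum_i\partial_i\varpi_{ij}$. Hence
\[
\Delta(\rho\chi_\delta u_j)=\sum_i\big(\partial_iz_{ij}-\rho\,\partial_i\chi_\delta\,\varpi_{ij}\big)+\rho[\Delta,\chi_\delta]u_j .
\]
Apply \eqref{basic} with $\mathcal P=\Delta$, and use \eqref{layer}, \eqref{vort} and $\|\rho u\|^2_{L^2(\cO_0\times\R)}\le\mathsf E\,\mathsf O$. The result is
\[
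\tau^3\|e^{\tau\varphi}\rho\chi_\delta u\|^2\le C\tau^4e^{\tau\delta}\mathsf E^2+e^{C\tau}\mathsf E\,\mathsf O,
\]
which implies \eqref{carleman}. \qed

\section{Proof of Lemma \ref{lem:two}}\label{app:C}

Throughout, $k$ is large and $\lambda$ lies in the half-plane $\mathbb P=\{\re\lambda\ge-k^2/2\}$.
We put $m=\sqrt{k^2+\lambda}$, with the principal branch, and $\ell=k^2+|\lambda|$.
On $\mathbb P$ we have $\re m\ge|m|/\sqrt2\ge k/2$ and $c\ell\le|m|^2\le\ell$.

\medskip\noindent{\sc 1. The dispersion relation.}
Let
\[
D(\lambda)=\lambda^2+\kappa+\lambda\,\frac{m(m+k)}k .
\]
For $\lambda=k^2\mu$,
\[
k^{-4}D=\mu^2+\alpha+k^{-1}\mu\big(1+\mu+\sqrt{1+\mu}\big)+\beta k^{-2}=\mu^2+\alpha+O\big(k^{-1}(1+|\mu|^2)\big).
\]
By the implicit function theorem, this expression has two conjugate zeros $\mu^\pm$ near $\pm i\sqrt\alpha$, which are analytic functions of $1/k$.
The numbers $\lambda^\pm=k^2\mu^\pm$ satisfy
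\[
\lambda^\pm=\pm i\sqrt\alpha\,k^2-\frac k2\Big(1\pm i\sqrt\alpha+\sqrt{1\pm i\sqrt\alpha}\Big)+O(1),
\]
and this expansion can be differentiated. This proves \eqref{roots}.

Let $B^\pm\subset\mathbb P$ be the discs $|\lambda\mp i\sqrt\alpha k^2|<c_0k^2$, with $c_0=\min(1/4,\sqrt\alpha/2)$. We have
\begin{equation}\label{factor}
D(\lambda)=(\lambda-\lambda^+)(\lambda-\lambda^-)\big(1+O(1/k)\big)
\end{equation}
in $\mathbb P\setminus(B^+\cup B^-)$, and then also in the discs by the maximum principle.
It follows that $|D|\ge c\ell^2$ outside the discs. Since $\re\lambda^\pm<0$, it also follows that $|D|\ge ck^{-4}\ell^2$ on the line $\re\lambda=1$.

\medskip\noindent{\sc 2. A family of test functions.}
Define
\[
\phi_\lambda(y)=e^{ky}+k\,\frac{e^{ky}-e^{my}}{m-k}.
\]
This is holomorphic in $\lambda$, the singularity at $m=k$ being removable. A computation gives
\[
\phi_\lambda(0)=1,\quad\phi_\lambda'(0)=0,\quad\phi_\lambda'''(0)=-km(m+k),\quad L\phi_\lambda=-k(m+k)e^{my},\quad(L-\lambda)L\phi_\lambda=0 .
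\]
For $y\le0$ we have $|e^{ky}-e^{my}|\le|m-k||y|e^{ky/2}$. Also, $\phi_\lambda'=k(\phi_\lambda-e^{my})$. Consequently,
\begin{equation}\label{tail}
|\partial_y^j\phi_\lambda(y)|\le Ce^{-ck}\qquad(-h\le y\le-h/2,\ \ 0\le j\le3,\ \ \lambda\in\mathbb P).
\end{equation}
Therefore $\|L(\chi\phi_\lambda)\|\le Ck\ell^{1/4}$, and the function $\varrho_\lambda=-k^{-2}(L-\lambda)L(\chi\phi_\lambda)$ satisfies $\|\varrho_\lambda\|\le C\ell e^{-ck}$.

Now put
\[
E_\lambda(t)=\lambda\Big(\zeta_n-k^{-2}\int_{-h}^0w_nL(\chi\phi_\lambda)\,dy\Big)-\kappa\eta_n .
\]
Then $|E_\lambda(t)|\le C\ell^{5/4}\|U(0)\|_H$ for $t\ge0$.
Identity \eqref{identity} with $\phi=\chi\phi_\lambda$, together with $\eta_n'=\zeta_n$, gives
\[
E_\lambda'-\lambda E_\lambda=-D(\lambda)\zeta_n+\lambda\int_{-h}^0w_n\varrho_\lambda\,dy .
\]
For $\re\lambda=1$, multiply by $e^{-\lambda t}$ and integrate over $(0,\infty)$. Denoting Laplace transforms by a hat, we obtain
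\begin{equation}\label{laplace}
\widehat\zeta_n(\lambda)=\frac{E_\lambda(0)}{D(\lambda)}+\frac\lambda{D(\lambda)}\int_{-h}^0\widehat w_n(y,\lambda)\varrho_\lambda(y)\,dy .
\end{equation}

\medskip\noindent{\sc 3. Inversion.}
The first term on the right of \eqref{laplace} is meromorphic near $\mathbb P$, with at most simple poles at $\lambda^\pm$.
Outside the discs $B^\pm$ it is bounded by $C\ell^{-3/4}\|U(0)\|_H$.
By Cauchy's formula, its residues $a_n^\pm$ satisfy $|a_n^\pm|\le Ck^{1/2}\|U(0)\|_H$.
Hence the holomorphic function
\[
\frac{E_\lambda(0)}{D(\lambda)}-\sum_\pm\frac{a_n^\pm}{\lambda-\lambda^\pm}
\]
is bounded by $C\ell^{-3/4}\|U(0)\|_H$ outside the discs, and then in all of $\mathbb P$ by the maximum principle.
This bound is square integrable on vertical lines, uniformly.
By the Paley--Wiener theorem, the function is the Laplace transform of some $r^{(1)}$ with
\[
\|e^{k^2t/2}r^{(1)}\|_{L^2(0,\infty)}\le C\|U(0)\|_H .
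\]
In particular, $\|r^{(1)}\|_{L^2(1/k,1)}\le Ce^{-k/2}\|U(0)\|_H$.

On $\re\lambda=1$, the Laplace transform of $r^{(2)}:=\zeta_n-\sum_\pm a_n^\pm e^{\lambda^\pm t}-r^{(1)}$ is the last term of \eqref{laplace}.
That term is bounded by $Ck^4e^{-ck}\|\widehat w_n(\cdot,\lambda)\|$.
Plancherel's theorem and the decay of the energy give
\[
\|e^{-t}r^{(2)}\|_{L^2(0,\infty)}\le Ck^4e^{-ck}\|e^{-t}w_n\|_{L^2((-h,0)\times(0,\infty))}\le Ce^{-ck/2}\|U(0)\|_H .
\]
Adding the bounds for $r^{(1)}$ and $r^{(2)}$ on $(1/k,1)$ completes the proof. \qed

\end{appendices}

\end{document}
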